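# Device-independent detection of genuine multipartite entanglement at polynomial cost for all pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every genuinely multipartite entangled pure state can be detected device-independently, but the known general tests have no polynomial bound on the number of copies. We construct a test for every such state of $N$ parties whose copy number and inverse noise tolerance are polynomial in $N$ and $1/\gamma$. Here $1-\gamma$ is the largest fidelity with a biseparable state. The bounds do not depend on the local dimensions, and no auxiliary entanglement is used. Since $\Omega(1/\gamma)$ copies are needed even with trusted collective measurements, this determines exactly which families of pure states can be detected with polynomially many copies. The test chooses its inputs adaptively. Without adaptivity, exponentially many copies can be necessary even for $\gamma\approx1/2$.

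***Introduction.—*** A state is genuinely multipartite entangled (GME) if it is not biseparable, that is, not a mixture of states that each factorize across some cut. A device-independent test establishes this from the inputs and outputs of uncharacterized devices [1]. Zwerger, Dür, Bancal and Sekatski [2] proved that every GME pure state admits such a test. They measure all parties but two, so that the remaining pair is entangled in every branch, and subject the pair to a Bell test. Their guaranteed margin over biseparable models is set by the worst of up to exponentially many branches. They obtain efficient schemes for special families, such as graph states of low degree and the AKLT state.

The qualitative statement has since been strengthened. GME pure states also rule out non-signalling hybrid models, as shown first with $N-1$ copies [3] and recently with one copy [4]. They can be self-tested, both for qubits [5] and in any finite dimension [6]. These results use standard Bell experiments, and Theorem 3 below shows that no standard single-copy experiment is efficient for all states with constant $\gamma$.

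Two polynomial bounds are close to ours. Liu *et al.* [7] self-test almost all $N$-qubit states, with the help of $N$ further parties and $2N-1$ auxiliary Bell pairs. Gupta, He and O'Donnell [8] certify every $N$-qubit pure state with adaptive single-qubit measurements, which must be trusted.

Here we obtain a polynomial bound for all pure states, in all finite dimensions, with untrusted devices and no additional entanglement. We replace the every-branch condition of Ref. [2] by a condition on the average entanglement of the pair. Dishonest devices could then try to report only the branches with little entanglement. The main step is a Bell test that prevents this.

***Statement of the main results.—*** Let $|\psi\rangle\in\bigotimes_{k=1}^N\mathbb C^{d_k}$ with $N\ge 2$ and $d_k\geq2$. Its generalized geometric measure [9] is

$$\gamma=\min_{S}\,[1-\lambda_{\max}(\rho_S)],$$

where $S$ runs over the nonempty proper subsets of parties. The state is GME exactly when $\gamma>0$.

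In one run of a *test*, a classical referee sends inputs to $N$ devices and records their outputs. Inputs may depend on earlier outputs, and a device may be queried several times. This is the use of local operations and classical communication allowed in Theorem 1 of Ref. [2].

The devices share an arbitrary state of arbitrary dimension and are isolated from each other. Each applies to its own subsystem an instrument that depends only on its own inputs and earlier outputs. The referee ends the run by assigning a loss $L\in[-4,8]$. The test has *gap* $g$ for $|\psi\rangle$ if

1. $\langle L\rangle\ge0$ for all states and devices;
2. $\langle L\rangle=0$ for suitable ("honest") devices that share only one copy of $|\psi\rangle$;
3. $\langle L\rangle\ge g$ for all devices whenever the state is biseparable.

We use the following version of localizable entanglement [10]. In a *protocol for the pair* $(i,j)$, the parties act once each, in a fixed order, knowing all earlier outcomes. The parties other than $i,j$, called *helpers*, perform rank-one measurements. Parties $i$ and $j$ apply instruments on their own spaces, with one Kraus operator per outcome. Each branch leaves the pair in a pure state $\phi$. We set $e(\phi)=1-\lambda_{\max}$, where $\lambda_{\max}$ is the largest eigenvalue of either marginal. Let $\tau_{ij}$ be the supremum of the average of $e(\phi)$ over all protocols.

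*Theorem 1*

If the pairs with $\tau_{ij}\ge\tau>0$ form a connected graph on the $N$ parties, then $|\psi\rangle$ has a test with gap $10^{-12}\tau^6/N^{11}$. Each device is queried at most three times per run.

*Sketch of the proof:* We split each helper's measurement into two steps. The first compresses its system to a qubit, and all its outcomes are equally good for the pair. The second measures that qubit. If the qubit is nearly unentangled, its outcome hardly matters. Otherwise the referee sometimes interrupts the protocol for an *audit*, a Bell test that fixes the outcome probabilities of this qubit. The device receives the same input in the protocol as in one setting of the audit, so any bias is detected. Devices that pass all audits must therefore reach branches in which the pair should be entangled. There they fail a final Bell test if their state factorizes between $i$ and $j$. Interrupting at a random party follows Ref. [8]. The full proof is in Appendix B.

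*Theorem 2*

For every pure state and every cut,

$$\sum_{i\in S,\;j\notin S}\tau_{ij}\;\ge\;\frac18\left(1-\operatorname{tr}\rho_S^2\right).$$

*Sketch of the proof:* Measuring the parties in $S$ one at a time purifies the other side. Each gain in purity comes from a correlation with the party just measured, and this correlation can be converted into entanglement with that party alone. The same argument is then applied to the other side. See Appendix C.

Theorem 2 resembles the dual monogamy inequality of Ref. [11], which concerns qubits, cuts that isolate one party, and helpers who measure jointly.

At most $N^2/4$ pairs cross a cut, and $1-\operatorname{tr}\rho_S^2\ge\gamma$. Every cut is therefore crossed by a pair with $\tau_{ij}\ge\gamma/(2N^2)$. These pairs form a connected graph, and Theorem 1 gives our main result.

*Corollary*

Every GME pure state of $N$ parties, in any finite local dimensions, has a test with gap

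$$g=10^{-14}\,\gamma^6/N^{23}.\tag{1}$$

Neither a dependence on $\gamma$ nor adaptivity can be avoided. We say that a scheme *detects* $|\psi\rangle$ if it accepts copies of $|\psi\rangle$ with probability at least $2/3$, and copies of any biseparable state with probability at most $1/3$.

*Theorem 3*

The following hold even for trusted devices.

(a) Detecting $|\psi\rangle$ requires at least $1/(9\gamma)$ copies.

(b) Let $\kappa=4^{-8}$. Consider schemes that measure one copy at a time and, before each copy, fix the local measurements of all but at most $\kappa N$ parties. There are $N$-qubit states with $\gamma=1/2-o(1)$ for which every such scheme needs $2^{\Omega(N)}$ copies.

Part (b) uses the states and the counting argument of Ref. [8]. In Appendix D we extend that argument to general local measurements and bound $\gamma$. It covers all standard single-copy Bell experiments, as well as the protocol of Ref. [2] with fixed helper measurements. On these states our test is exponentially cheaper than any of them.

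***Dicke states and deformed graph states.—*** Take a Dicke state with $1\le k\le N-1$ excitations and measure all helpers in the computational basis. The pair is maximally entangled with probability $2k(N-k)/[N(N-1)]\ge2/N$, and is in a product state otherwise. This protocol fails the every-branch condition of Ref. [2], but Theorem 1 applies with $\tau=1/N$. (For self-tests specific to Dicke states, see Ref. [12].)

The corollary needs no such structure. The number $\sqrt\gamma$ is the distance from $|\psi\rangle$ to the set of unnormalized vectors that factorize across some cut, so it is 1-Lipschitz. Connected qubit graph states have $\gamma=1/2$. Hence every pure state within norm distance $1/2$ of one of them has $\gamma>1/25$ and an inverse-polynomial gap, whatever the degree of the graph.

***Robustness and number of runs.—*** Conditions 1 and 3 bound the weight of any biseparable component of the measured state by $\langle L\rangle/g$. The loss has range 12, so honest devices give $\langle L\rangle\le g/4$ on every state within trace distance $g/48$ of $|\psi\rangle$. This includes local noise that acts on each party with probability at most $g/(48N)$.

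The referee performs $M$ runs and accepts if the average loss is at most $g/2$. Suppose that in every run the state held by the devices, conditioned on the past, is biseparable. By the Azuma–Hoeffding inequality, the acceptance probability is then at most $\exp(-Mg^2/288)$. If instead the conditional mean loss never exceeds $g/4$, the rejection probability is at most $\exp(-Mg^2/1152)$. Thus $O(g^{-2})$ runs suffice, and they need not be independent.

***Conclusion and outlook.—*** By Eq. (1) and Theorem 3(a), a family of pure states can be detected device-independently with polynomially many copies if and only if $\gamma\ge1/\mathrm{poly}(N)$. The criterion is the same for trusted collective measurements, so distrusting the devices has only a polynomial cost.

The exponents and constants are not optimized and are far too large for an experiment. We bound the number of copies and queries, but not the classical work needed to find the measurements. As in Ref. [2], the models we exclude are quantum. It remains open whether a polynomial bound also holds against the non-signalling models of Ref. [4], or for self-testing all pure states.

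## Appendix

## A. Two tools

All instruments used by honest devices have finitely many outcomes and one Kraus operator per outcome. The *ideal state* of a branch is the normalized state that honest devices would hold, and the referee can compute it. Outside the Bell tests, the referee replaces any output of ideal probability zero by a fixed output of positive probability. The ideal state is therefore always defined.

A qubit with Bloch vector $\mathbf r$ that is part of a pure state has concurrence $C=\sqrt{1-|\mathbf r|^2}$ with the rest.

### Measurements that preserve expectation values

**Lemma 1.** Fix a state and Hermitian operators $O_1,\dots,O_q$ on the parties other than $k$. If $q\le2$, party $k$ has a rank-one measurement that leaves every $\langle O_s\rangle$ unchanged in every branch. If $q=3$, it has an instrument with qubit output that does so.

*Proof.* The operators $M_s=\operatorname{tr}_{\bar k}[(O_s-\langle O_s\rangle)\rho]$ on party $k$ are Hermitian and traceless. The density matrices $P$ with $\operatorname{tr}(PM_s)=0$ for all $s$ form a compact convex set containing $\mathbb 1/d_k$.

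An extreme point of rank $n$ satisfies $n^2\le q+1$. Otherwise some nonzero Hermitian operator on its support is orthogonal to $\mathbb 1$ and to all $M_s$, and a small multiple of it can be added or subtracted.

Writing $\mathbb 1/d_k$ as a finite mixture of extreme points gives a POVM whose elements are orthogonal to all $M_s$. They have rank one for $q\le2$ and rank at most two for $q=3$. As Kraus operators take their square roots, with the support embedded in $\mathbb C$ or $\mathbb C^2$. ∎

The case $q=2$ is the zero-diagonal argument of Walgate *et al.* [13]. Using helper measurements to turn correlations into entanglement goes back to Ref. [10].

### A Bell test that fixes a prescribed marginal

The next test is a relative of the tilted CHSH inequality [14], obtained by the sum-of-squares method of Barizien, Sekatski and Bancal [15]. We need bounds that are uniform in the state and in the prescribed observable, so we derive them in full.

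**Lemma 2.** Let $\phi$ be a pure two-qubit state with concurrence $C>0$. Let $A$ be a spin observable of the first qubit, with mean $z$. There is a Bell test with inputs $x,y\in\{0,1\}$, outputs $a,b=\pm1$ and loss in $[-4,8]$ whose mean loss $\epsilon$ has the following properties.

(a) $\epsilon\ge0$ for all quantum devices, and $\epsilon=0$ is attained on $\phi$ with $A_0=A$.

(b) $\epsilon\ge C^4/16$ for separable states.

(c) $|\langle A_0\rangle-z|\le18\sqrt\epsilon/C^2$ for all quantum devices.

Here $A_x$ and $B_y$ denote the observables of the two devices.

*Proof.* Since $\phi$ is entangled, $|z|<1$ and the outcomes of $A$ prepare distinct states of the second qubit. Choose axes in which their Bloch vectors are $(\pm\sqrt c,0,\sqrt{1-c})$, with $0<c\le1$. The marginal of the second qubit is $(z\sqrt c,0,\sqrt{1-c})$, so $C^2=(1-z^2)c$. Put

$$s=\frac{(1+z^2)c}{2},\qquad \alpha=\sqrt{\frac cs},\qquad \beta_0=\sqrt{\frac{1-c}{1-s}},\qquad \beta_1=\sqrt{\frac{1-z^2c}{1-s}}.$$

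Then $C^2/2\le s<1$, $\alpha\ge1$ and $\alpha^2(1+z^2)=\beta_0^2+\beta_1^2=2$.

By dilation we may assume that the devices hold a pure state $\Phi$ and that $A_x^2=B_y^2=\mathbb 1$. The operators $U=(B_0-B_1)/2$ and $W=(B_0+B_1)/2$ anticommute and satisfy $U^2+W^2=\mathbb 1$. Define

$$G_0=\alpha A_0U+\beta_0W,\qquad G_1=\alpha zU+\beta_1A_1W.$$

The referee draws $x,y$ uniformly and independently, and assigns

$$L=2-2b\,[(-1)^yu_x+w_x],$$

where $(u_0,w_0)=(\alpha a,\beta_0)$ and $(u_1,w_1)=(\alpha z,\beta_1a)$. Thus $|L-2|\le4\sqrt2<6$ and $\epsilon=2-\langle G_0+G_1\rangle$.

(a) We have $G_0^2+G_1^2=2$. With $\nu_x=\|(1-G_x)\Phi\|$, this gives

$$2\epsilon=\nu_0^2+\nu_1^2.\tag{2}$$

The marginal of the second qubit of $\phi$ is also a mixture of the two pure states $(z\sqrt c,0,\pm\sqrt{1-z^2c})$. Every decomposition of this marginal into two pure states is prepared by a projective measurement of the first qubit [16]. Let $A_1$ be that measurement, and take $A_0=A$ and $B_y=\sqrt{1-s}\,\sigma_z+(-1)^y\sqrt s\,\sigma_x$. Conditioned on the outcome of $A_x$, the operator $G_x$ is then the spin along the prepared Bloch vector. Hence $G_x\phi=\phi$ and $\epsilon=0$.

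(b) Separable states give mixtures of deterministic assignments. In such an assignment one of $U,W$ vanishes and the other is $\pm1$. Therefore

$$\langle G_0+G_1\rangle\le\max\{\alpha+\alpha|z|,\ \beta_1+\beta_0\}.$$

Both pairs $(p,q)=(\alpha,\alpha|z|)$ and $(\beta_1,\beta_0)$ satisfy $p^2+q^2=2$ and $p^2-q^2\ge C^2$. So $p-q\ge C^2/2$, and $p+q=\sqrt{4-(p-q)^2}\le2-C^4/16$.

(c) We have $\{G_0,U\}=2\alpha A_0U^2$ and $\{G_1,U\}=2\alpha zU^2$. The mean of $\{G_x,U\}/2$ differs from $\langle U\rangle$ by at most $\nu_x$. As $\alpha\geq 1$,

$$|\langle(A_0-z)U^2\rangle|\le\nu_0+\nu_1.$$

Next,

$$G_0^2-1=\frac{C^2}{2s(1-s)}\,(U^2-s).$$

Since $\|G_0\|\le\sqrt2$, we have $\|(G_0^2-1)\Phi\|\le(1+\sqrt2)\nu_0$, and so $\|(U^2-s)\Phi\|\le5s\nu_0/C^2$. Using $\|A_0-z\|\le2$, we obtain

$$s\,|\langle A_0\rangle-z|\le\nu_0+\nu_1+10s\nu_0/C^2.$$

Finally, $s\ge C^2/2$ and Eq. (2) give

$$|\langle A_0\rangle-z|\le\frac{12\nu_0+2\nu_1}{C^2}\le\frac{\sqrt{296\,\epsilon}}{C^2}\le\frac{18\sqrt\epsilon}{C^2}.\qquad∎$$

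## B. Proof of Theorem 1

### The audit

**Lemma 3.** Suppose that at some point of a run the ideal state is pure, and party $t$ holds a qubit with Bloch vector $\mathbf r^0$ and concurrence at least $\eta>0$. Let $z'$ be the mean output that the actual device $t$ would give on the input "$\sigma_z$". Put $\delta=\eta/N$. The run can be completed with a loss in $[-4,8]$ whose conditional mean $\epsilon$ is nonnegative, vanishes for honest devices, and satisfies

$$|z'-r^0_z|\le\eta+162\sqrt\epsilon/\delta^2.$$

*Proof.* The audit first finds a partner for $t$ and then tests the pair. Device $t$ receives no input before the Bell test at the end.

*Finding a partner.* The referee goes through the other remaining parties in turn. Let $\mathbf r$ be the current ideal Bloch vector of $t$. The next party $m$ compresses its system to a qubit without changing $\mathbf r$, using Lemma 1 with $q=3$. Let $\mathbf q$ be the Bloch vector of this qubit, and define the covariance matrix

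$$T_{kl}=\langle\sigma^t_k\sigma^m_l\rangle-r_kq_l.$$

If the operator norm satisfies $\|T\|\ge\delta$, then $m$ is the partner.

Otherwise $m$ measures its spin along a unit vector $\mathbf n$ orthogonal to both $\mathbf q$ and $T^{\mathsf T}\mathbf r$. This changes $\mathbf r$ to $\mathbf r\pm T\mathbf n$. Since $T\mathbf n\perp\mathbf r$, in both branches $\mathbf r$ moves by less than $\delta$ and $|\mathbf r|^2$ grows by less than $\delta^2$.

Throughout the search, therefore, $|\mathbf r|^2\le1-\eta^2+N\delta^2<1$. If all other parties were measured, $t$ would be pure. So a partner is found in every branch. Writing $h$ for the transcript at that point, we have

$$|\mathbf r(h)-\mathbf r^0|\le N\delta=\eta.\tag{3}$$

*Testing the pair.* Choose a unit vector $\mathbf n$ with $|T\mathbf n|\ge\delta$. Choose an orthonormal basis $\mathbf u_1,\mathbf u_2,\mathbf u_3$ with $\mathbf u_k\cdot T\mathbf n=|T\mathbf n|/\sqrt3$ for all $k$. The referee draws $k$ uniformly. All remaining parties other than $t,m$ are measured as in Lemma 1, preserving the means of

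$$\mathbf u_k\cdot\boldsymbol\sigma^t\qquad\text{and}\qquad[\mathbf u_k\cdot(\boldsymbol\sigma^t-\mathbf r(h))]\,(\mathbf n\cdot\boldsymbol\sigma^m).$$

Each resulting branch $b$ has a pure two-qubit ideal state with

$$\mathbf u_k\cdot\mathbf r(b)=\mathbf u_k\cdot\mathbf r(h),\tag{4}$$

and in this state the two spin components have covariance at least $\delta/\sqrt3$. In its Schmidt basis, a pure two-qubit state has covariance matrix $\operatorname{diag}(C,-C,C^2)$. Hence $C\ge\delta/\sqrt3$.

The referee now draws $l\in\{x,y,z\}$ uniformly and runs the test of Lemma 2 with $A=\sigma_l^t$. The setting $A_0$ is requested by the bare input "$\sigma_l$". Call the conditional mean loss $\epsilon(b,l)$. It is nonnegative, and zero for honest devices.

*Analysis.* Given a transcript, let $\mathbf r'$ be the vector of mean outputs of the actual device $t$ on the inputs "$\sigma_x$", "$\sigma_y$", "$\sigma_z$". These three measurements do not depend on the audit transcript. Operations on other devices leave the average state of $t$ unchanged. Hence $\mathbf r'(h)=\mathbb E[\mathbf r'(b)\,|\,h,k]$ for each $k$, and $z'=\mathbb E\,r'_z(h)$. All expectations refer to the actual devices.

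Lemma 2(c) gives $|r'_l(b)-r_l(b)|\le54\sqrt{\epsilon(b,l)}/\delta^2$. Equation (4) holds in every branch, so

$$\begin{aligned}|\mathbf r'(h)-\mathbf r(h)|^2&=\sum_k\Big(\mathbb E\big[\mathbf u_k\cdot(\mathbf r'(b)-\mathbf r(b))\,\big|\,h,k\big]\Big)^2\\&\le\frac{54^2}{\delta^4}\sum_{k,l}\mathbb E[\epsilon(b,l)\,|\,h,k]=\frac{162^2}{\delta^4}\,\epsilon(h),\end{aligned}$$

where $\epsilon(h)$ is the mean loss given $h$. Taking square roots, averaging over $h$, and using Eq. (3) and concavity proves the lemma. ∎

A clock does not help device $t$ to recognize an audit, because the referee can wait equally long when no audit takes place.

### The value of a branch

Fix a pair $(i,j)$ with $\tau_{ij}\ge\tau$. Number the parties in an order for which the supremum over protocols equals $\tau_{ij}$. For an unnormalized vector $\xi$ of the pair, let $e(\xi)$ be its squared distance from the set of unnormalized product vectors. For unit vectors this is $1-\lambda_{\max}$, as before.

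Let $\xi$ now be a vector on the systems that remain after parties $1,\dots,m$ have acted. Define

$$V_m(\xi)=\sup\sum_b e(K_b\xi).$$

The supremum is over protocols for parties $m+1,\dots,N$, and $K_b$ is the Kraus operator of branch $b$. If $i$ or $j$ has already acted, its system may have any finite dimension. We have $V_0(\psi)\ge\tau$ and $V_N=e$. We use three further properties.

*(V1)* $V_m$ is homogeneous of degree two, $0\le V_m(\xi)\le\|\xi\|^2$, and $\sqrt{V_m}$ is 1-Lipschitz. The last claim holds because $\sqrt e$ is a distance function and $\sum_b\|K_b(\xi-\xi')\|^2=\|\xi-\xi'\|^2$.

*(V2)* If $Q$ is a contraction on party $i$ or $j$, and that party has already acted, then $V_m(Q\xi)\le V_m(\xi)$. Indeed, $Q$ commutes with the later operations and maps product vectors to product vectors.

*(V3)* $V_{m-1}(\xi)=\max\sum_aV_m(K_a\xi)$, over the operations $\{K_a\}$ allowed to party $m$. To see that the maximum is attained, note that the pairs $(K^\dagger K,V_m(K\xi))$ with $\operatorname{tr}K^\dagger K=1$ form a compact set. Its convex hull is compact, and operations correspond to the points of the hull whose first entry is $\mathbb 1/d_m$.

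### The main sequence

Parties $1,\dots,N$ act in order. Let $\xi$ be the ideal state before party $m$ acts, let $v=V_{m-1}(\xi)$, and let $\{K_a\}$ attain the maximum in (V3). The numbers

$$y_a=V_m(K_a\xi)-v\|K_a\xi\|^2$$

sum to zero. Thus $(1,\dots,1)$ lies in the cone $\{w\ge0:\sum_aw_ay_a=0\}$, whose extreme rays have at most two nonzero entries. Write $(1,\dots,1)=\sum_\omega w^\omega$ with each $w^\omega$ on an extreme ray. If $w^\omega$ is supported on $a$ and $a'$, put

$$J_\omega=\sqrt{w_a^\omega}\,|0\rangle\otimes K_a+\sqrt{w^\omega_{a'}}\,|1\rangle\otimes K_{a'}.$$

The second term is omitted if the support is a single point. The new qubit, which we call the flag, belongs to party $m$.

Since $\sum_\omega J_\omega^\dagger J_\omega=\mathbb 1$, these operators form an instrument, and party $m$ is asked to apply it. For *every* outcome $\omega$, the new ideal state $\Psi$ satisfies

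$$\Theta(\Psi):=V_m(\langle0|\Psi\rangle)+V_m(\langle1|\Psi\rangle)=v,\tag{5}$$

where the bras act on the flag. There are three cases.

*Case 1: $m\in\{i,j\}$.* The party keeps its system and the flag. By (V2) and Eq. (5), the new value $V_m(\Psi)$ is at least $v/2$.

In the other two cases $m$ is a helper. Its $K_a$ are bras, so it now holds only the flag. Let $C$ be the concurrence of the flag with the rest.

*Case 2: $C<\eta$*, where $\eta=\tau/(16N)$. Write the Schmidt decomposition as $\Psi=\sqrt{\lambda_1}\,f_1\otimes\chi_1+\sqrt{\lambda_2}\,f_2\otimes\chi_2$ with $\lambda_1\ge\lambda_2$. The helper measures in the basis $(f_1\pm f_2)/\sqrt2$, which leaves $\chi_\pm=\sqrt{\lambda_1}\chi_1\pm\sqrt{\lambda_2}\chi_2$. Then

$$\|\Psi-f_1\otimes\chi_\pm\|^2=2\lambda_2\le4\lambda_1\lambda_2=C^2.$$

By (V1), $\sqrt\Theta$ is 1-Lipschitz, so $\Theta$ is 2-Lipschitz on unit vectors. Also $\Theta(f_1\otimes\chi_\pm)=V_m(\chi_\pm)$. The new value is therefore at least $v-2\eta$ for both outcomes.

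*Case 3: $C\ge\eta$.* The helper receives the input "$\sigma_z$". The two possible new values lie in $[0,1]$, and by Eq. (5) their ideal average is $v$. If the actual mean output is $z'$ and the ideal one is $r_z$, their actual average is at least $v-|z'-r_z|/2$.

### The test

Choose a spanning tree of pairs with $\tau_{ij}\ge\tau$. In each run the referee draws an edge $(i,j)$ uniformly. It also draws, uniformly and in secret, one of the following $N-1$ options.

- *Audit helper $t$* ($N-2$ options). Follow the main sequence until $t$ has reported $\omega$. In Case 3, continue with the audit of Lemma 3. In Case 2, stop with loss zero.
- *Test the pair.* Follow the main sequence to the end, with final ideal state $\phi$. If $e(\phi)=0$, stop with loss zero. Otherwise have $i$ and $j$ convert $\phi$ to a two-qubit state with squared Schmidt coefficients $(1-e',e')$, where $e'=\min\{e(\phi),1/2\}$. Then run the test of Lemma 2 with any choice of $A$.

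The conversion uses Nielsen's theorem [17]: a bipartite pure state can be deterministically transformed into another, by an instrument on one side and a correction on the other, whenever the squared Schmidt coefficients of the target majorize its own. That condition holds here. The target has $C^2=4e'(1-e')\ge e(\phi)$.

Conditions 1 and 2 for a gap follow from Lemma 2(a), separately for every edge and option. No device is queried more than three times.

### The bound for biseparable states

The mean loss is linear in the state, so we may assume that the state factorizes across a fixed cut. Some edge $(i,j)$ of the tree crosses that cut. For this edge, let $\epsilon_t$ be the mean loss of the option that audits $t$, and let $\epsilon_*$ be that of the pair test.

Let $X_m$ be the mean of $V_m$, evaluated on the ideal state after party $m$ has acted, when the transcript is produced by the actual devices. Until an audit starts, the transcript has the same distribution as in the pair test.

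For a helper $t$, Cases 2 and 3, Lemma 3 and concavity of the square root give

$$X_t\ge X_{t-1}-2\eta-81\sqrt{\epsilon_t}/\delta^2,\qquad\delta=\frac{\tau}{16N^2}.$$

For $m\in\{i,j\}$, Case 1 gives $X_m\ge X_{m-1}/2$. Since $X_0\ge\tau$ and $2N\eta=\tau/8$, the Cauchy–Schwarz inequality yields

$$X_N\ge\frac\tau4-\frac\tau8-\frac{81}{\delta^2}\sqrt{N\sum_t\epsilon_t}.\tag{6}$$

If $X_N\le\tau/16$, then Eq. (6) implies

$$\sum_t\epsilon_t\ge\frac{\tau^2\delta^4}{1296^2N}=\frac{\tau^6}{1296^2\,16^4\,N^9}\ge10^{-12}\frac{\tau^6}{N^9}.$$

Suppose instead that $X_N>\tau/16$. Conditioned on any transcript, the actual state of devices $i$ and $j$ is separable, because only local instruments have acted. Lemma 2(b) gives

$$\epsilon_*\ge\frac{\mathbb E\,e(\phi)^2}{16}\ge\frac{X_N^2}{16}\ge\frac{\tau^2}{4096},$$

which exceeds the previous bound.

Each combination of edge and option has probability $(N-1)^{-2}$, and all contribute nonnegative mean losses. Hence $\langle L\rangle\ge10^{-12}\tau^6/N^{11}$. ∎

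## C. Proof of Theorem 2

Write $\Lambda(\rho)=1-\operatorname{tr}\rho^2$.

**Lemma 4.** Consider a pure state of two groups $S$ and $R$. For each $i\in S$ there is a protocol $\Pi_i$ on $S$ that measures all parties except $i$ and leaves $i$ with a qubit, such that the final states $\rho'_R$ obey

$$\sum_{i\in S}\mathbb E_{\Pi_i}\Lambda(\rho'_R)\ge\tfrac12\Lambda(\rho_R).$$

*Proof.* Label the parties of $S$ by $1,\dots,|S|$, and imagine measuring them in order in fixed bases. The conditional states $\rho^{(i)}$ of $R$ form a martingale that starts at $\rho_R$ and ends in a pure state. Martingale increments are orthogonal, so

$$\sum_i\mathbb E\|\rho^{(i)}-\rho^{(i-1)}\|_2^2=\Lambda(\rho_R).\tag{7}$$

In $\Pi_i$, the first $i-1$ parties perform these measurements. Given their outcomes, let $p_a$ and $\rho_a$ be the probabilities and the states of $R$ for the basis $\{|a\rangle\}$ of party $i$. Instead of measuring, party $i$ applies

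$$K_{aa'}=\frac{\sqrt{p_{a'}}\,|0\rangle\langle a|+\sqrt{p_a}\,|1\rangle\langle a'|}{\sqrt2}.$$

These operators satisfy $\sum_{a,a'}K_{aa'}^\dagger K_{aa'}=\mathbb 1$, and outcome $(a,a')$ has probability $p_ap_{a'}$. With $O=\operatorname{sgn}(\rho_a-\rho_{a'})$, the new state has

$$\langle\sigma_z^i\rangle=0,\qquad\langle\sigma_z^i\otimes O\rangle=D:=\tfrac12\|\rho_a-\rho_{a'}\|_1.$$

The remaining parties of $S$ are measured as in Lemma 1, preserving these two values. Each final state therefore has the form $(|0\rangle\varphi_0+|1\rangle\varphi_1)/\sqrt2$ with unit vectors $\varphi_0,\varphi_1$. The observable $O$ shows that their trace distance is at least $D$. Hence

$$\Lambda(\rho_R')=\tfrac12\left(1-|\langle\varphi_0|\varphi_1\rangle|^2\right)\ge\tfrac12D^2\ge\tfrac14\|\rho_a-\rho_{a'}\|_2^2.$$

The last step uses $\|Y\|_1^2\ge2\|Y\|_2^2$ for traceless Hermitian $Y$.

Given the earlier outcomes, $a$ and $a'$ are independent. The mean of the right-hand side is thus $\tfrac12\mathbb E\|\rho^{(i)}-\rho^{(i-1)}\|_2^2$, and Eq. (7) completes the proof. ∎

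Apply Lemma 4 to $S$, with $R$ its complement. In each branch of $\Pi_i$, apply it again to the complement, now with $R=\{i\}$. This yields a protocol $\Pi_{ij}$ for every pair across the cut. The two sides of a pure state have equal $\Lambda$, so the final two-qubit states satisfy

$$\sum_{i\in S,\,j\notin S}\mathbb E_{\Pi_{ij}}\Lambda\ge\tfrac14\Lambda(\rho_S).$$

For two qubits $\Lambda=2e(1-e)\le2e$, which proves Theorem 2. ∎

## D. Proof of Theorem 3

For (a), some pure biseparable state has fidelity $1-\gamma$ with $|\psi\rangle$. For $M$ copies, the trace distance between the two is $\sqrt{1-(1-\gamma)^M}\le\sqrt{M\gamma}$. Detection requires this to be at least $1/3$.

### The states

For (b) we follow Ref. [8]. Let $\chi_0,\dots,\chi_3$ be qubit states whose Bloch vectors $\mathbf m_a$ form a regular tetrahedron. Then $|\langle\chi_a|\chi_b\rangle|^2=1/3$ for $a\ne b$.

Draw $n=\lceil2^{\theta N}\rceil$ independent uniform words from $\{0,1,2,3\}^N$, where $\theta>0$ is a sufficiently small constant. Let $|s\rangle$ be the product state spelled by word $s$, and put

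$$|w\rangle=\frac1{\sqrt n}\sum_s|s\rangle,\qquad|\psi\rangle=\frac{|w\rangle}{\|w\|},\qquad\varrho=\frac1n\sum_s|s\rangle\langle s|.$$

The state $\varrho$ is fully separable.

Three distinct pairs of words that do not form a triangle form a forest with at most six vertices. Call a position *good* for them if the three pairs of letters at that position form a spanning tree of the tetrahedron. Each of the four forests with three edges admits such an assignment of letters. So a position is good with probability at least $4^{-6}$.

By Hoeffding's inequality and a union bound, the following hold with probability tending to one. We fix words for which they do.

1. Every such triple has at least $4^{-7}N=4\kappa N$ good positions.
2. Any two words differ in at least $0.7N$ positions.
3. At every position, each letter has frequency within $1/N$ of $1/4$.

### Indistinguishability

We may refine each single-qubit POVM to rank-one elements $p_o(\mathbb 1+\mathbf n_o\cdot\boldsymbol\sigma)$ with $\sum_op_o=1$. Let $P_a$ be its outcome distribution on $\chi_a$. The total variation distances are

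$$t_{ab}=\tfrac12\sum_op_o\,|\mathbf n_o\cdot(\mathbf m_a-\mathbf m_b)|.$$

For every unit vector $\mathbf n$ we have $\sum_{a<b}[\mathbf n\cdot(\mathbf m_a-\mathbf m_b)]^2=16/3$. Hence $\sum_{a<b}t_{ab}\ge2/\sqrt3$, and some $t_{ab}$ is at least $1/(3\sqrt3)$. By the triangle inequality, every spanning tree of the tetrahedron has an edge with $t_{ab}\ge1/(9\sqrt3)$. For that edge,

$$F(a,b):=\sum_o\sqrt{P_a(o)P_b(o)}\le\sqrt{1-t_{ab}^2}\le f:=\sqrt{242/243}.$$

Let $\mathcal M$ be the channel that performs the measurements fixed in advance and leaves the other qubits untouched. The norm $\|\mathcal M(|s\rangle\langle s'|)\|_1$ is the product of the factors $F\le1$ over the measured positions.

By property 1, any three pairs that do not form a triangle have at least $3\kappa N$ good positions that are measured. For one of the three pairs, the norm is therefore at most $f^{\kappa N}$. Any four pairs include three that do not form a triangle, so at most three pairs violate this bound. It follows that

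$$\|\mathcal M(|w\rangle\langle w|-\varrho)\|_1\le6/n+nf^{\kappa N}=2^{-\Omega(N)}.$$

Taking the trace shows that $\|w\|^2=1\pm2^{-\Omega(N)}$. Thus $\mathcal M(|\psi\rangle\langle\psi|)$ and $\mathcal M(\varrho)$ are exponentially close, uniformly in $\mathcal M$. Over $M$ copies the total variation distance grows by at most a factor $M$, even if $\mathcal M$ depends on earlier copies. Detection therefore needs $M=2^{\Omega(N)}$.

### Entanglement across every cut

Let $|S|\le N/2$. By property 2, any two words differ in at least $0.2N$ positions outside $S$, so their overlap there is at most $3^{-N/10}$. Consequently

$$\|\rho_S-\varrho_S\|_1\le n\,3^{-N/10}+2^{-\Omega(N)}=o(1),$$

uniformly in $S$.

For any $k\in S$, the form of $\varrho$ gives $\varrho_S\le\varrho_k\otimes\mathbb 1$. By property 3, $\lambda_{\max}(\varrho_k)=1/2+o(1)$. Hence $\lambda_{\max}(\rho_S)\le1/2+o(1)$ for every cut. Since $\gamma\le1/2$ for qubits, we conclude that $\gamma=1/2-o(1)$. ∎
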